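\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bD}{{\mathbb D}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\sE}{{\mathsf E}}
\newcommand{\RG}{{\mathrm R}\Gamma}
\newcommand{\dbar}{\bar{\partial}}
\newcommand{\hook}{\mathbin{\lrcorner}}

\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dlog}{dlog}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]

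\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\begin{document}
\title{On the mirror conjecture for DGBV algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cao and Zhou conjectured that the Frobenius manifold of Kodaira-Spencer
gravity on a Calabi-Yau manifold is the Frobenius manifold of K\"ahler gravity
on its mirror, and asked whether the underlying DGBV algebras are
quasi-isomorphic. We prove both statements in the large complex structure
limit, for smooth Gross-Siebert mirror pairs of any dimension and on the whole
cohomology. The DGBV algebra of the limit is quasi-isomorphic to that of
K\"ahler gravity on the mirror. After a linear change of coordinates,
the Frobenius manifolds of the smooth fibers converge to the
Frobenius manifold of Cao and Zhou.
\end{abstract}
\maketitle

A Calabi-Yau manifold carries two theories of gravity.
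Kodaira-Spencer gravity \cite{BCOV} describes the variations of its complex
structure, and K\"ahler gravity \cite{BS} describes the variations of its K\"ahler
class. Each is governed by a DGBV (differential
Gerstenhaber-Batalin-Vilkovisky) algebra. The first algebra consists of polyvector
fields, and Barannikov and Kontsevich \cite{BK} extracted from it a formal
Frobenius manifold; see also Manin \cite{Man}. The second consists of
differential forms, and its Frobenius manifold was constructed by Cao and Zhou
\cite{CZ1, CZ2}.

In \cite{CZ3}, Cao and Zhou state the conjecture that mirror symmetry
exchanges these two Frobenius manifolds, possibly after a change of coordinates.
They prove that suitable quasi-isomorphisms of DGBV algebras identify Frobenius manifolds,
and they leave open whether the algebras of a mirror pair are
quasi-isomorphic. K\"ahler gravity contains no holomorphic curves, and in
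\cite{BS} it is regarded as a theory at large volume. So the natural place for
the comparison is the large complex structure limit.

In this paper we carry out the comparison there. Let $X_t$ be a toric degeneration of
Calabi-Yau $n$-folds, and let $(Y, \omega)$ be its polarized mirror in the
sense of Gross and Siebert (see {\em Definition \ref{def:pair}}).
We first show that the DGBV algebra of logarithmic polyvector fields on $X_0$ is
quasi-isomorphic to the DGBV algebra of K\"ahler gravity on $Y$
({\em Theorem \ref{thm:quasi}}).
This does not yet identify any Frobenius manifolds. These also depend on a
splitting, which for $X_t$ is the Hodge decomposition, and the
Hodge decomposition does not extend holomorphically to $t = 0$.
Our main result ({\em Theorem \ref{thm:main}}) is that its leading
deviation from the monodromy weight splitting produces exactly the interactions of K\"ahler gravity.
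If $\Phi_{X_t}$ is the Barannikov-Kontsevich potential and
$\Phi_{Y,\omega}$ is the Cao-Zhou potential, then
$$
y^{-n}\, \Phi_{X_t}(y^{\deg/2} x) = \Phi_{Y,\omega}(x) + O(1/y),
\qquad y = -\log |t|^2,
$$
coefficient by coefficient, where $x$ ranges over all of $H^*(Y, \bC)$.
Along the way we prove the degree zero part of the mirror conjecture of
\cite{BK} for these pairs, with arbitrary insertions
({\em Theorem \ref{thm:classical}}). We also show that the punctured family $X_t$ determines
the complex homotopy type of its mirror ({\em Corollary \ref{cor:homotopy}}).

We do not prove an identification at a fixed $t \neq 0$. The terms of
order $t$ that disappear in the limit are the ones in which mirror symmetry predicts
the Gromov-Witten invariants of $Y$, and we do not compute them.

Several earlier results and ideas enter. The use of splittings is due to Barannikov
\cite{Bar}; see also \cite{KKP}, and Wen \cite{Wen} for an extension of
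\cite{CZ3} in this language. Merkulov \cite{Mer} applied it to K\"ahler gravity,
and the gauge triviality of the relevant operator $\Delta$ is exploited in
\cite{DSV}. Leung \cite{Leu} treated mirror symmetry for torus bundles without
singular fibers, and Zhou \cite{Zho} proposed to recover the homotopy type of the
mirror from polyvector fields. Our geometric input is the computation by Gross and Siebert
\cite{GS2} of the Hodge groups and the monodromy of a toric degeneration.
The closest work is that of Chan, Leung and Ma \cite{CLM}, who attach a
formal logarithmic Frobenius manifold to a degenerate Calabi-Yau variety by means of
Thom-Whitney algebras. As far as we know, the limit of the Frobenius manifolds of the smooth
fibers has not been identified with K\"ahler gravity before.
The estimate in \S\ref{sec:limit} is an elementary case of the idea behind
Schmid's $SL_2$-orbit theorem \cite{Sch}.

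\section{Splittings and potential functions of DGBV algebras}
\label{sec:split}

Let $R$ be a commutative $\bC$-algebra. We follow the conventions of \cite{CZ3}, except that
our DGBV algebras $(\cA, \wedge, \delta, \Delta)$ over $R$ are graded by the
nonnegative integers, with $\delta$ of degree $1$ and $\Delta$ of degree $-1$.
Thus $\delta$ is a derivation, $\Delta$ is an operator of order at most two with
$\Delta 1 = 0$, and $\delta^2 = \Delta^2 = \delta\Delta + \Delta\delta = 0$.
The bracket is
$$[a \bullet b] = (-1)^{|a|}(\Delta(ab) - (\Delta a) b - (-1)^{|a|} a \Delta b).$$
A {\em quasi-isomorphism} is a homomorphism that induces an isomorphism on
$H = H(\cA, \delta)$. Two algebras are {\em quasi-isomorphic} if a chain of
quasi-isomorphisms joins them. Let $u$ be an indeterminate of degree $2$, and put
$Q = \delta + u\Delta$.

\begin{definition}
Assume that $H$ is free over $R$, with a finite homogeneous basis $\{e_a\}$.
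A {\em splitting} of $\cA$ is an $R$-linear map $\sigma: H \to H(\cA[u], Q)$ of
degree zero whose reduction modulo $u$ is the identity.
\end{definition}

\begin{lemma} \label{lm:free}
A quasi-isomorphism induces an isomorphism on $H(\cA[u], Q)$.
A splitting extends to isomorphisms $H[u] \cong H(\cA[u], Q)$ and
$H[u^{\pm 1}] \cong H(\cA[u^{\pm 1}], Q)$.
\end{lemma}

\begin{proof}
Choosing cocycles for the $\sigma(e_a)$ gives a chain map $H[u] \to \cA[u]$.
So in both statements we have a chain map which is a quasi-isomorphism modulo
$u$. Then $u$ acts bijectively on the cohomology of its cone. This cohomology is bounded
below in degree, hence zero. Finally, localization at $u$ is exact.
\end{proof}

Let $x^a$ be supercommuting variables of degree $2 - |e_a|$, and write
$x = \sum x^a e_a$. For $\Gamma \in \cA[u][[x]]$ of degree $2$ and without constant
term, we have
\begin{equation} \label{eqn:exp}
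Q(u e^{\Gamma/u}) = \Big(Q\Gamma + \frac{1}{2}[\Gamma \bullet \Gamma]\Big) e^{\Gamma/u}.
\end{equation}
Suppose that $\Gamma$ solves the Maurer-Cartan equation
$Q\Gamma + \frac{1}{2}[\Gamma \bullet \Gamma] = 0$. By means of $\sigma$, the
class of $ue^{\Gamma/u}$ is an element $J$ of $H[u^{\pm 1}][[x]]$.
We say that $\Gamma$ is {\em $\sigma$-normalized} if
$$J = u + x + u^{-1} J_{-1} + u^{-2} J_{-2} + \cdots, \qquad J_{-i} \in H[[x]].$$
The following is Barannikov's construction \cite{Bar}. We need it over a ring, so we include
the proof.

\begin{proposition} \label{prop:J}
For every splitting $\sigma$ there is a $\sigma$-normalized solution, and $J$
does not depend on its choice.
\end{proposition}

\begin{proof}
Suppose that $\Gamma$ satisfies both requirements in orders less than $k$ in $x$.
Let $o$ be the term of order $k$ in $Q\Gamma + \frac{1}{2}[\Gamma \bullet \Gamma]$.
By (\ref{eqn:exp}), $o$ is $Q$-exact in $\cA[u^{\pm 1}]$. By Lemma \ref{lm:free},
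$o = Qw$ with $w$ polynomial in $u$. Replacing $\Gamma$ by $\Gamma - w$, we solve the
equation in order $k$. We may still add to $\Gamma$ a $Q$-closed term of order $k$.
This changes the term of order $k$ in $J$ by an arbitrary element of $H[u]$ of the appropriate degree,
so the normalization can be achieved too.

Now let $\Gamma$ and $\Gamma'$ be normalized solutions which agree in orders less
than $k$. The term $\eta$ of order $k$ in $\Gamma' - \Gamma$ is $Q$-closed. Its
class is the term of order $k$ in $J' - J$, so it lies both in $H[u]$ and in
$u^{-1}H[u^{-1}]$. Hence $\eta = Qb$ with $b$ of order $k$ and polynomial in $u$.
Consider the gauge transformations defined by
$$\frac{d}{dr}\Gamma(r) = Qb + [\Gamma(r) \bullet b], \qquad \Gamma(0) = \Gamma.$$
They preserve the Maurer-Cartan equation, and
$\frac{d}{dr}(ue^{\Gamma(r)/u}) = Q(e^{\Gamma(r)/u} b)$. So $\Gamma(1)$ has
the same $J$ as $\Gamma$, and it agrees with $\Gamma'$ in orders up to $k$.
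Induction on $k$ gives $J = J'$.
\end{proof}

Let $\sE = \sum x^a \partial/\partial x^a$. Given an even $R$-linear function
$\tr: H \to R$, we define the {\em potential} $\Phi(\cA, \sigma)$ to be the
series without constant term such that
$$\sE\Phi = \tr(x \wedge J_{-1}).$$
Proposition \ref{prop:J} has the following consequence, which we call {\em functoriality}.
Let $f: \cA \to \cA'$ be a homomorphism over a ring map $R \to R'$. Assume that it induces
$H \otimes_R R' \cong H'$ and respects the splittings and the traces.
Then $f$ takes normalized solutions to normalized solutions, so it takes
$\Phi(\cA, \sigma)$ to $\Phi(\cA', \sigma')$.

When $\Delta = 0$ we have $H(\cA[u], Q) = H[u]$. A splitting is then an operator
$$Z = 1 + uz_1 + u^2 z_2 + \cdots,$$
where $z_j: H \to H$ has degree $-2j$.
This applies in particular to $H$ itself, with $\delta = \Delta = 0$.

\begin{lemma} \label{lm:trivial}
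If $\Delta = 0$, then $\Phi(\cA, Z) = \Phi(H, Z)$, and
$\Phi(H, 1) = \frac{1}{6}\tr(x^3)$. If $D$ is an automorphism of the graded algebra $H$ with
$\tr \circ D = \lambda \tr$, then
$$\Phi(H, DZD^{-1})(Dx) = \lambda\, \Phi(H, Z)(x).$$
\end{lemma}

\begin{proof}
The bracket vanishes, so the Maurer-Cartan equation is $\delta\Gamma = 0$. The
class of $ue^{\Gamma/u}$ is then computed from the class of $\Gamma$ in the algebra $H$.
For $Z = 1$ we can take $\Gamma = x$. The last statement is functoriality.
\end{proof}

Next let $R = \bC$, and let $\cA$ be an algebra of the kind considered in \cite{CZ3}. That is,
$\cA$ satisfies the $\delta\Delta$-lemma and has a nice integral $\int$, which
induces $\tr$. Every class has a representative in
$\Ker\delta \cap \Ker\Delta$, unique up to a term $\delta\Delta v = Q\Delta v$. These
representatives define the {\em canonical splitting} $\sigma_{\rm can}$.
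The Frobenius manifold of $\cA$ is defined in \cite{BK, Man, CZ3} by the potential
\begin{equation} \label{eqn:old}
\Phi = \int \Big(\frac{1}{6}\Gamma^3 - \frac{1}{2}\delta B \wedge \Delta B\Big).
\end{equation}
Here $\Gamma = \Gamma_1 + \Delta B$ solves
$\delta\Gamma + \frac{1}{2}\Delta(\Gamma^2) = 0$, and $\Gamma_1$ represents $x$ in
$\Ker\delta \cap \Ker\Delta$.

\begin{proposition} \label{prop:old}
The potential (\ref{eqn:old}) is $\Phi(\cA, \sigma_{\rm can})$.
\end{proposition}

\begin{proof}
For $e \in \Ker\delta \cap \Ker\Delta$, the function $a \mapsto \int a \wedge e$
vanishes on the images of $\delta$ and $\Delta$. Hence
$$\tr(J \wedge e) = \int ue^{\Gamma/u} \wedge e
= \int \Big(u + \Gamma_1 + \frac{\Gamma^2}{2u} + \cdots\Big) \wedge e.$$
Since the integral is nice, $\Gamma$ is $\sigma_{\rm can}$-normalized, and
$\tr(x \wedge J_{-1}) = \frac{1}{2}\int \Gamma^2 \wedge \Gamma_1$.
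On the other hand, integration by parts gives
$$\frac{1}{2}\sE \int \delta B \wedge \Delta B
= -\int \delta\Gamma \wedge \sE B
= \frac{1}{2}\int \Gamma^2 \wedge \Delta \sE B.$$
As $\sE\Gamma = \Gamma_1 + \Delta \sE B$, applying $\sE$ to (\ref{eqn:old}) also
gives $\frac{1}{2}\int \Gamma^2 \wedge \Gamma_1$.
\end{proof}

We now turn to K\"ahler gravity. Let $(Y, \omega)$ be a compact K\"ahler
manifold and $A(Y)$ its algebra of complex differential forms. Let $L$ be
multiplication by $\omega$, and $\Lambda$ its adjoint. The two DGBV algebras of
\cite{CZ1, CZ2} are
$$\cA(Y, \omega) = (A(Y), \wedge, \delta, \Delta = [\Lambda, \delta]),
\qquad \delta = \dbar \ \text{ or } \ \delta = d,$$
with the usual integral. For $\delta = \dbar$ one has $\Delta = -\sqrt{-1}\partial^*$.
Denote the potential (\ref{eqn:old}) by $\Phi_{Y,\omega}$. It is the same for the
two choices, by \cite{CZ2} or by the next proposition.

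\begin{proposition} \label{prop:KG}
The algebra $\cA(Y, \omega)$ is quasi-isomorphic to $(A(Y), \wedge, d, 0)$, and
$$\Phi_{Y,\omega} = \Phi(H^*(Y, \bC), e^{-u\Lambda}).$$
\end{proposition}

\begin{proof}
Let $\cB = \bC[r, dr] \otimes A(Y)$, with $\delta' = d_r + \delta$ and
$$\Delta' = [r\Lambda, \delta'] = r\Delta - dr\,\Lambda.$$
The operator $\Delta'$ has order at most two. We have $[\Lambda, \Delta] = 0$, because
$\omega$ is $\partial$-closed and $\dbar$-closed. Therefore
$$e^{ur\Lambda}\delta' e^{-ur\Lambda} = \delta' + u\Delta'.$$
The right hand side thus has square zero, so $\cB$ is a DGBV algebra.
Evaluation at $r = 0$ and at $r = 1$ gives quasi-isomorphisms
$$(A(Y), \wedge, \delta, 0) \longleftarrow \cB \longrightarrow \cA(Y, \omega).$$
By the $\partial\dbar$-lemma, the subalgebra $(\Ker\partial, \dbar)$ maps
quasi-isomorphically to both $(A(Y), \dbar)$ and $(A(Y), d)$; see \cite{DGMS}. This
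proves the first statement.

A harmonic form $h$ represents $\sigma_{\rm can}[h]$, and $e^{-u\Lambda}h$ is
again harmonic. So $e^{u(r-1)\Lambda}h$ is closed for $\delta' + u\Delta'$.
Its values at $r = 1$ and $r = 0$ are $h$ and $e^{-u\Lambda}h$.
Now apply Proposition \ref{prop:old}, functoriality and Lemma \ref{lm:trivial}.
\end{proof}

For example, solving for $\Gamma$ up to order three gives
$$\Phi_{Y,\omega} = \int_Y \Big(\frac{1}{6}x^3 + \frac{1}{6}x^3 \Lambda x
- \frac{1}{8}x^2 \Lambda(x^2) + \cdots\Big),$$
where the products are taken in cohomology.

\section{Toric degenerations and the mirror quasi-isomorphism}
\label{sec:toric}

We use the theory of toric degenerations of Gross and Siebert \cite{GS1, GS2}.
The base is a disc $\bD$, which we shrink when necessary. A projective family over $\bD$ defines a
scheme over the discrete valuation ring $\bC\{t\}$, and we pass freely between the two.

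The central fiber $X_0$ of a toric degeneration is a union of toric varieties. Its
dual intersection complex is an integral affine manifold with singularities $B$,
decomposed into a set $\cP$ of lattice polytopes. A cell $\tau$ corresponds to a
closed toric stratum $X_\tau$, and $X_{\tau'} \subset X_\tau$ when $\tau \subset \tau'$.
A polarized toric degeneration also has an intersection complex,
whose cells are the polytopes of its strata. The two complexes are related by the
discrete Legendre transform. As in \cite{GS2}, we assume that cells do not intersect themselves.

\begin{definition} \label{def:pair}
A {\em smooth Gross-Siebert mirror pair} consists of two projective toric degenerations
$\cX \to \bD$ and $\cY \to \bD$ of Calabi-Yau $n$-folds, with smooth connected fibers
away from $0$, and a relatively ample line bundle $\cL$ on $\cY$, such that:
\begin{itemize}
\item[(i)] the dual intersection complex $(B, \cP)$ of $\cX$ is the
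intersection complex of $(\cY, \cL)$;
\item[(ii)] $B$ is oriented, $(B, \cP)$ is positive and simple, and the simplices
formed from its inner and from its outer monodromy polytopes are standard.
\end{itemize}
We write $Y = Y_s$ for a fixed small $s \neq 0$, and $\omega$ for a K\"ahler form
on $Y$ in the class $c_1(\cL)$.
\end{definition}

Condition (ii) is the hypothesis of the main theorem of \cite{GS2}, imposed on
both families. It excludes orbifolds. Toric degenerations are constructed from
polarized complexes $(B, \cP)$ in \cite{GS3}, and are shown to be analytic in \cite{RS}. Gross
\cite{Gro} showed that the Legendre transform extends Batyrev-Borisov duality.

Let $\cT^p$ and $\check\cT^p$ be the direct images to $B$ of the sheaves of flat complex
$p$-vector fields and flat complex $p$-forms on the nonsingular part of $B$.
Let $W_\tau$ be the open star of the barycenter of $\tau$ in the barycentric
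subdivision. The Legendre transform keeps $B$ and the sets $W_\tau$, and it exchanges
$\cT^p$ and $\check\cT^p$ (\cite{GS1}, Proposition 1.50).
Choose a vertex $v_\tau$ of each cell $\tau$. The {\em radiance obstruction}
$c_B \in H^1(B, \cT^1)$ is, up to sign, the class of the \v{C}ech cocycle
\begin{equation} \label{eqn:radiance}
(\tau \subset \tau') \mapsto v_{\tau'} - v_\tau.
\end{equation}
Indeed, this cocycle records the differences of the radial vector fields on the
$W_\tau$ centered at the $v_\tau$.

Let $\Omega^p$ be the sheaf of relative logarithmic $p$-forms on the log smooth locus of $\cX$,
extended to $\cX$ by direct image. Define $\widetilde\Omega^p$ in the same way from absolute forms,
and $\Theta^p$ from relative logarithmic $p$-vector fields. Let
$\Sigma \subset X_0$ be the singular locus of the log structure; it contains no stratum.
We quote four facts from \cite{GS2}. They hold for $\cY$ as well, with its own dual
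intersection complex.

\begin{itemize}
\item[(A)] (\cite{GS2}, \S 3 and \S 4.) The sheaves $\Omega^p$ are coherent. They restrict
to the corresponding sheaves on each fiber, the usual ones when $t \neq 0$.
The higher direct images of $\Omega^p$ and of the complex $\Omega^*$ are locally free on $\bD$ and
commute with base change. The orientation of $B$ defines a generator $\Omega_0$ of
$\Omega^n$ on $X_0$.

\item[(B)] (\cite{GS2}, Theorem 3.5; see also \cite{Rud}, \S 1.2.)
Restrict $\Omega^p$ to $X_\tau$, divide by torsion, and take the direct image from
the complement of $\Sigma \cap \partial X_\tau$, where $\partial X_\tau$ is the toric boundary.
Then restrict to $X_{\tau'}$, for $\tau \subset \tau'$, and divide by torsion again. Call the result
$\Omega^p_{\tau\tau'}$. The coherent sheaves
$$\cC^k(\Omega^p) = \bigoplus_{\tau_0 \subsetneq \cdots \subsetneq \tau_k} \Omega^p_{\tau_0\tau_k}$$
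form a semicosimplicial resolution of $\Omega^p$ on $X_0$. Outside $\Sigma$ its maps are
restrictions.

\item[(C)] (\cite{GS2}, \S 3.) The sheaves $\cC^k(\Omega^p)$ have no higher
cohomology. Their global sections form the \v{C}ech complex of $\check\cT^p$ for the
cover $\{W_\tau\}$, which computes $H^*(B, \check\cT^p)$. Under this identification, a section for
$\tau_0 \subsetneq \cdots \subsetneq \tau_k$ is the restriction to $X_{\tau_k}$ of the corresponding
torus invariant logarithmic form on a component $X_v$, where $v$ is a vertex of $\tau_0$.
Such forms are closed, so the de Rham cohomology of $X_0$ is
$\bigoplus H^q(B, \check\cT^p)$.

\item[(D)] (\cite{GS2}, \S 5.1.) The exact sequence
$0 \to \dlog t \wedge \Omega^{*-1} \to \widetilde\Omega^* \to \Omega^* \to 0$
defines the Gauss-Manin connection $\nabla$, with a logarithmic pole at $0$.
In the decomposition of (C), its residue $N$ is the cup product with $c_B$, which maps
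$H^q(B, \check\cT^p)$ to $H^{q+1}(B, \check\cT^{p-1})$.
\end{itemize}

By (A), the Hodge to de Rham spectral sequence of the family degenerates, since its
differentials are maps of vector bundles which vanish for $t \neq 0$.
Also $\Omega_0$ lifts to a generator $\Omega$ of $\Omega^n$ on $\cX$.
Contraction with $\Omega$ identifies $\Theta^p$ with $\Omega^{n-p}$. The formula
$$(\Delta\mu) \hook \Omega = d(\mu \hook \Omega)$$
makes $\Theta^*$ a sheaf of DGBV algebras with $\delta = 0$.

For a semicosimplicial algebra $\cC$, the Thom-Whitney algebra $\Tot\cC$ consists of
the compatible families of polynomial differential forms on the $k$-simplices, with values in $\cC^k$.
Integration is a natural quasi-isomorphism from $\Tot\cC$ to the usual total
complex \cite{Nav}. If $\cC$ consists of DGBV algebras, then $\Tot\cC$ is one:
we add the differential on the simplices to $\delta$, and let $\Delta$ act on the values.
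We write $\RG$ for $\Tot$ of the \v{C}ech algebra of a finite Stein cover of $\cX$ or $\cY$,
or of its restriction to a fiber. Put
$$\cA(\cX) = \RG(\cX, \Theta^*), \qquad \cA(X_t) = \RG(X_t, \Theta^*).$$
For $t \neq 0$, the Dolbeault resolution gives quasi-isomorphisms
$$\cA(X_t) \longrightarrow \RG(X_t, A^{0,*} \otimes \Theta^*)
\longleftarrow A^{0,*}(X_t, \Theta^*),$$
and the last algebra is the DGBV algebra of \cite{BK}.
Finally, let $\cA_B$ be $\Tot$ of the \v{C}ech algebra of $\cT^*$ for the cover $\{W_\tau\}$,
with $\Delta = 0$. From now on we write
$$H = H(\cA_B, \delta) = \bigoplus H^{p,q}, \qquad H^{p,q} = H^q(B, \cT^p).$$

\begin{proposition} \label{prop:tropical}
The DGBV algebra $\cA(X_0)$ is quasi-isomorphic to $\cA_B$. The differential
graded algebra $\RG(Y_0, \Omega^*)$, with its total differential, is also quasi-isomorphic to $\cA_B$.
\end{proposition}

\begin{proof}
Apply the operations of (B) to $\Theta^*$. Each of them takes sheaves of algebras to
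sheaves of algebras, so we obtain sheaves of algebras $\Theta^*_{\tau\tau'}$.
Contraction with $\Omega_0$ identifies $\Theta^p_{\tau\tau'}$ with $\Omega^{n-p}_{\tau\tau'}$.

Outside $\Sigma$, the sheaf $\Theta^*_{\tau\tau'}$ is the quotient of $\Theta^*$ by the ideal
of $X_{\tau'}$. Logarithmic derivations preserve this ideal, so $\Delta$ descends
to the quotient. The operations of (B) amount to taking images in such quotients and direct images
from open sets. Hence $\Delta$ acts on $\Theta^*_{\tau\tau'}$ everywhere.
These sheaves are torsion free on their supports. So the DGBV identities, and the compatibility
of the cofaces with $\wedge$ and $\Delta$, can be checked outside $\Sigma$, where they are clear.
Thus $\cC(\Theta^*)$ is a semicosimplicial sheaf of DGBV algebras.

The form $\Omega_0$ is torus invariant on each component. By (C), the global
sections of $\cC(\Theta^*)$ are therefore restrictions of invariant polyvector fields.
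They form the \v{C}ech algebra of $\cT^*$, and $\Delta$ vanishes on them.
Let $\cB$ be $\Tot$, taken in both directions, of the \v{C}ech algebra of $\cC(\Theta^*)$.
We get homomorphisms of DGBV algebras
$$\cA(X_0) \longrightarrow \cB \longleftarrow \Tot\Gamma(X_0, \cC(\Theta^*)) = \cA_B.$$
The first is a quasi-isomorphism by (B), and the second by (C).

The same argument applies on $Y_0$ to $(\Omega^*, \wedge, d)$. The sheaves $\check\cT^p$
of the dual intersection complex of $\cY$ are the sheaves $\cT^p$ of $B$. The order
of the flags is reversed, which does not change $\Tot$. So we again arrive at $\cA_B$.
\end{proof}

By Proposition \ref{prop:tropical}, or by contraction with $\Omega_0$, we identify the de Rham cohomology of $X_0$ with $H$.
The summand $H^{p,q}$ lies in de Rham degree $n - p + q$.

\begin{lemma} \label{lm:residue}
On $H$, the residue $N$ is multiplication by $\pm c_B$.
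\end{lemma}

\begin{proof}
By (D), $N$ has bidegree $(1,1)$ and $N(1) = \pm c_B$. So $N$ is the value at $t = 0$ of the map
induced by $\nabla_{t\partial/\partial t}$ on the Hodge bundles.
For $t \neq 0$ this map is contraction with the Kodaira-Spencer class, by Griffiths' formula, and hence is
linear over $H(\cA(X_t), \delta)$. By continuity $N$ is linear over $H$.
\end{proof}

\begin{lemma} \label{lm:chern}
Let $g_{ab}$ be transition functions of $\cL$. Under Proposition \ref{prop:tropical},
the class of $\dlog g_{ab}$ in the de Rham cohomology of $Y_0$ corresponds to $\pm c_B$.
\end{lemma}

\begin{proof}
Let $Y_\tau$ be the stratum of $Y_0$ whose polytope is $\tau \in \cP$. For a vertex $v$ of $\tau$,
let $\theta_v$ be the corresponding eigensection of $\cL$ on $Y_\tau$.
Up to a constant, $\theta_v/\theta_w$ is the character $\chi^{v-w}$. If $v$ is a vertex of a face of $\tau$,
then $\theta_v$ restricts to the eigensection for $v$ on that face.
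Let $\epsilon_a$ be local generators of $\cL$, with $g_{ab} = \epsilon_a/\epsilon_b$. Put
$$\alpha_{\tau,a} = \dlog(\theta_{v_\tau}/\epsilon_a).$$
This is a closed form on $Y_\tau$, logarithmic along the toric boundary. It is a
combination with holomorphic coefficients of the forms $\dlog \chi^m$ with $m$ tangent to $\tau$.
So $\alpha$ is a \v{C}ech $0$-cochain with values in $\cC^0(\Omega^1)$.
For $\tau \subset \tau'$ we have, on $Y_\tau$,
$$\alpha_{\tau,b} - \alpha_{\tau,a} = \dlog g_{ab}, \qquad
\alpha_{\tau',a} - \alpha_{\tau,a} = \dlog \chi^{v_{\tau'} - v_\tau}.$$
Thus the total coboundary of $\alpha$ is, up to signs, the sum of $\dlog g_{ab}$ and
the cocycle (\ref{eqn:radiance}).
\end{proof}

We will use twice the following standard fact. A vector bundle on $\bD$ with a
logarithmic connection whose residue $N$ is nilpotent has a unique trivialization by its fiber at $0$,
equal to the identity there, in which the connection is $d + N\dlog t$.
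We call it the {\em canonical trivialization}. The next argument follows Steenbrink \cite{Ste}.

\begin{lemma} \label{lm:nearby}
The differential graded algebras $\RG(Y_0, \Omega^*)$ and $(A(Y), d)$ are
quasi-isomorphic, in such a way that the classes of $\dlog g_{ab}$ correspond.
\end{lemma}

\begin{proof}
Let $\zeta$ be the coordinate on the base of $\cY$. Put
$\cN = \RG(\cY, \widetilde\Omega^*)[\ell]$, where $\ell$ has degree zero and
$d\ell = \dlog \zeta$. Restriction to the fibers, with $\dlog \zeta \mapsto 0$ and
$\ell \mapsto 0$ or $\ell \mapsto \log s$, gives homomorphisms
$$\RG(Y_0, \Omega^*) \longleftarrow \cN \longrightarrow \RG(Y, \Omega^*).$$
Let $V$ be the de Rham cohomology of $Y_0$, and let $N'$ be the residue for $\cY$, which is nilpotent by (D).
In the canonical trivialization, the connecting map of the sequence in (D), with $\ell$ adjoined, is the operator
$$\zeta\frac{\partial}{\partial \zeta} + N' + \frac{\partial}{\partial \ell}
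\quad \text{on} \quad V \otimes \cO(\bD)[\ell].$$
On $V \otimes \zeta\cO(\bD)[\ell]$ it is bijective, since the first summand is bijective and
commutes with the remaining part, which is locally nilpotent. On $V[\ell]$ it is surjective, with kernel
$e^{-\ell N'}V$. Hence the cohomology of $\cN$ is $e^{-\ell N'}V$, and both homomorphisms are
quasi-isomorphisms. The class of $\dlog g_{ab}$ is already defined in $\cN$. Finally, we have quasi-isomorphisms
$\RG(Y, \Omega^*) \to \RG(Y, A^*) \leftarrow A(Y)$.
\end{proof}

\begin{theorem} \label{thm:quasi}
For a smooth Gross-Siebert mirror pair, the DGBV algebras $\cA(X_0)$ and
$\cA(Y, \omega)$ are quasi-isomorphic. The chain of quasi-isomorphisms can be chosen so
that the induced isomorphism of graded algebras $H \cong H^*(Y, \bC)$ takes $N$ to $-L$.
\end{theorem}

\begin{proof}
Regard a commutative differential graded algebra as a DGBV algebra with $\Delta = 0$.
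Proposition \ref{prop:tropical}, Lemma \ref{lm:nearby} and Proposition \ref{prop:KG} give
$$\cA(X_0) \simeq \cA_B \simeq \RG(Y_0, \Omega^*) \simeq (A(Y), \wedge, d, 0) \simeq \cA(Y, \omega).$$
By Lemmas \ref{lm:residue}, \ref{lm:chern} and \ref{lm:nearby}, the operator $N$ goes to a
nonzero multiple of $L$. Multiplication by $\lambda^p$ on $\cT^p$ is an automorphism of
$\cA_B$ which multiplies $c_B$ by $\lambda$. We insert it into the chain, with a suitable $\lambda \in \bC^*$.
\end{proof}

The algebras in this chain admit splittings, but we do not claim that they satisfy the
$\delta\Delta$-lemma. So the identification theorem of \cite{CZ3} does not apply to the chain, and we have to
follow the splittings ourselves.

\section{Hodge decompositions and the limit of Frobenius manifolds}
\label{sec:limit}

We identify $H$ with $H^*(Y, \bC)$ by Theorem \ref{thm:quasi}, and put $\tr = \int_Y$.
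The bigrading $H^{p,q}$ refines the degree. It need not be the Hodge decomposition of $Y$.
The operator $L = -N$ has bidegree $(1,1)$. On cohomology $\Lambda$ is determined by $L$ and the degree,
so it has bidegree $(-1,-1)$. Define
$$F_p = \bigoplus_{p' \leq p} H^{p',*}, \qquad G^p = \bigoplus_{p' \geq p} H^{p',*}.$$
Let $\cV$ be the bundle on $\bD$ of the de Rham cohomologies of the $X_t$. We use the
canonical trivialization to identify every fiber $\cV_t$ with $H$. Let $F_p(t) \subset H$ be the
step $F^{n-p}$ of the Hodge filtration of $\cV_t$. It depends holomorphically on $t$, and $F_p(0) = F_p$.

For small $t$, the space $F_p(t)$ is complementary to $G^{p+1}$. For $h \in H^{p,q}$,
let $E(t)h$ be the element of $F_p(t)$ which is congruent to $h$ modulo $G^{p+1}$.
Then $E(t)$ is holomorphic, it preserves the de Rham degree, and
$$E(0) = 1, \qquad E(t)F_p = F_p(t).$$
We rescale $\Omega$ by a unit of $R = \cO(\bD)$ so that $\Omega = E(t)1$. This does not
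change $\Delta$. Passing to the graded pieces, $E$ gives an isomorphism of $R$-modules
\begin{equation} \label{eqn:frame}
H \otimes R \cong H(\cA(\cX), \delta)
\end{equation}
which preserves $1$. It provides the linear coordinates $x$ and the trace for $\cA(\cX)$ and for each $\cA(X_t)$.
For $t \neq 0$ this trace is a multiple of the one given by the integral of \cite{BK},
since both are nonzero and supported on the line of degree $2n$. We scale the volume form in that integral
so that they agree, and we denote by $\Phi_{X_t}$ the resulting
Barannikov-Kontsevich potential (\ref{eqn:old}).

A class in $F_p(t)$ of a fixed de Rham degree is represented by a sum
$\sum_{j \geq 0} a_{p-j}$, closed for $\delta + \Delta$, where $a_i$ has polyvector degree $i$.
We associate to it the class of the $Q$-closed element $\sum u^j a_{p-j}$.
This is well defined because the Hodge to de Rham spectral sequence degenerates, and it also makes sense over $R$.
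So every decomposition that splits the Hodge filtration defines a splitting in the sense of
\S\ref{sec:split}. Two cases concern us.

First, the spaces $E(t)H^{p,q}$ define a splitting $\sigma_\infty$ of $\cA(\cX)$ over $R$.
At $t = 0$ it corresponds to the splitting $Z = 1$ of $\cA_B$.

Second, for $t \neq 0$ the Hodge decomposition of $X_t$ defines the canonical splitting
of the algebra of \cite{BK}. Indeed, contraction with $\Omega$ takes $\Ker\delta \cap \Ker\Delta$
to the span of the closed forms of pure type. Let $Z(t) = 1 + z_1(t) + \cdots + z_n(t)$, with $z_j(t)$ of
bidegree $(-j,-j)$, be the unique operator such that
$$E(t)Z(t)H^{p,q} = H^{n-p,q}(X_t).$$
Then, on the fiber $X_t$,
\begin{equation} \label{eqn:can}
\sigma_{\rm can} = \sigma_\infty \circ (1 + uz_1(t) + \cdots + u^n z_n(t)).
\end{equation}

\begin{proposition} \label{prop:universal}
There is a series $\Phi(x; t, z)$ with the following properties. Its coefficients are polynomials
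in the entries of operators $z_1, \dots, z_n$ of bidegrees $(-j,-j)$, and are holomorphic in $t \in \bD$.
With $Z = 1 + \sum u^j z_j$, we have
$$\Phi(x; t, z) = \Phi(\cA(X_t), \sigma_\infty \circ Z), \qquad
\Phi(x; 0, z) = \Phi(H, Z).$$
In particular $\Phi_{X_t}(x) = \Phi(x; t, z(t))$ for $t \neq 0$.
\end{proposition}

\begin{proof}
Regard the entries of the $z_j$ as indeterminates. By (\ref{eqn:frame}), the algebra
$\cA(\cX) \otimes_\bC \bC[z]$ has free cohomology over $R[z]$, and $\sigma_\infty \circ Z$ is a splitting of it.
Let $\Phi(x; t, z)$ be its potential. The first formula follows from (A) and functoriality.
The second follows from Proposition \ref{prop:tropical} and Lemma \ref{lm:trivial}.
The last statement follows from (\ref{eqn:can}) and Proposition \ref{prop:old}.
\end{proof}

By the hard Lefschetz theorem on $Y$, the map $N^j: H^{p,q} \to H^{p+j,q+j}$ is bijective
when $p + q = n - j$. Hence in each de Rham degree $G$ is, up to reindexing, the weight filtration of $N$.
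So $\sigma_\infty$ is the splitting by the monodromy weight filtration.
Its potential is the one that the mirror conjecture of \cite{BK, Bar} compares with the
Gromov-Witten potential of $Y$. Setting $z = 0$ in Proposition \ref{prop:universal},
we obtain the following

\begin{theorem} \label{thm:classical}
For a smooth Gross-Siebert mirror pair, every coefficient of
$\Phi(\cA(X_t), \sigma_\infty)$ is holomorphic at $t = 0$, and
$$\Phi(\cA(X_t), \sigma_\infty) = \frac{1}{6}\int_Y x^3 + O(t).$$
\end{theorem}

\begin{corollary} \label{cor:homotopy}
The restriction of $\cX$ to the punctured disc determines the graded algebra
$H^*(Y, \bC)$ together with the class of $\omega$. Hence it determines the complex homotopy type of $Y$.
\end{corollary}

\begin{proof}
Since $N$ is nilpotent, $\cV$ is Deligne's canonical extension. So $\cV$, its Hodge subbundles and $N$
depend only on the punctured family, and so does $\Omega$ up to a unit.
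The same is then true of the extension $H(\cA(\cX), \delta)$ of the bundle of algebras
$\bigoplus H^q(X_t, \Theta^p)$. Its fiber at $0$ is $H$, and $N(1) = -[\omega]$.
Finally, $Y$ is formal \cite{DGMS}.
\end{proof}

It remains to find the behavior of $Z(t)$. Put $y = -\log|t|^2$, and let
$D_y$ be the automorphism $y^{\deg/2}$ of the algebra $H$.

\begin{proposition} \label{prop:orbit}
As $t \to 0$, we have $D_y^{-1} Z(t) D_y = e^{-\Lambda} + O(1/y)$.
\end{proposition}

\begin{proof}
All the operators involved preserve the de Rham degree. So we fix $k$ and work in
$V = \bigoplus_{q - p = k - n} H^{p,q}$, keeping the names $F$ and $G$ for the induced filtrations.
On $V$, the operator $D_y$ is a constant multiple of $y^p$. We break the proof into three steps.

\noindent {\em Step 1. Complex conjugation.}
The multivalued flat sections of $\cV$ are $e^{-N\log t}v$, with $v \in V$. Complex
conjugation on $H^k(X_t, \bC)$ is flat, so it defines an antilinear involution $\gamma$ of $V$.
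It commutes with the unipotent monodromy $e^{-2\pi\sqrt{-1}N}$, so $\gamma N\gamma = -N$.
Therefore $\gamma$ preserves the weight filtration $G$. Conjugation on the fiber $\cV_t$ is
$$e^{-N\log t}\, \gamma\, e^{N\log t} = e^{-N\log|t|^2}\gamma = e^{yN}\gamma.$$
Let $q = p + k - n$. The sum of the spaces $H^{n-p',q'}(X_t) \subset H^k(X_t, \bC)$ with $p' \geq p$ is the conjugate of the
step $F^q$ of the Hodge filtration, that is, of $F_{n-q}(t)$. By the definition of $Z(t)$, this says that
\begin{equation} \label{eqn:flag}
Z(t)G^p = E(t)^{-1} e^{yN} \gamma E(t) F_{n-q}.
\end{equation}

\noindent {\em Step 2. Rescaling.}
For every $m$, the space $\gamma F_m$ is complementary to $\gamma G^{m+1} = G^{m+1}$. So for small $t$, the space
$\gamma E(t)F_m$ is the graph of a linear map $F_m \to G^{m+1}$ which stays bounded as $t \to 0$.
This map raises $p$ by at least one. Hence $D_y^{-1}\gamma E(t)F_m$ is the graph of a map of size $O(1/y)$.
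Furthermore,
$$D_y^{-1} e^{yN} D_y = e^N, \qquad D_y^{-1}E(t)^{-1}D_y = 1 + O(|t|y^n), \qquad D_y G^p = G^p.$$
Apply $D_y^{-1}$ to (\ref{eqn:flag}). We find that $D_y^{-1}Z(t)D_y G^p$ is within distance $O(1/y)$ of
$e^N F_{n-q}$ in the Grassmannian.

\noindent {\em Step 3. The limit.}
In the Lefschetz representation of $SL_2$ on $H$, the operator
$w = e^{\Lambda}e^{-L}e^{\Lambda}$ represents the nontrivial element of the Weyl group.
It reverses $p + q - n$ and preserves $q - p$, so it maps $H^{p',q'}$ onto $H^{n-q',n-p'}$.
Thus $wF_{n-q} = G^p$. Since $\Lambda$ preserves $F_{n-q}$, we get
$$e^N F_{n-q} = e^{-\Lambda} w\, e^{-\Lambda} F_{n-q} = e^{-\Lambda}G^p.$$
Now $Z \mapsto ZG$ is a biholomorphic map from the group of operators $Z$ such that
$Z - 1$ strictly lowers $p$ onto the open set of flags opposite to $F$.
Both $D_y^{-1}Z(t)D_y$ and $e^{-\Lambda}$ belong to this group. So the proposition follows from Step 2.
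\end{proof}

\begin{theorem} \label{thm:main}
Let $\cX$, $(Y, \omega)$ be a smooth Gross-Siebert mirror pair of dimension $n$, and let
$y = -\log|t|^2$. As $t \to 0$, the Barannikov-Kontsevich potential of $X_t$ and
the Cao-Zhou potential of $(Y, \omega)$ satisfy
$$y^{-n}\,\Phi_{X_t}(D_y x) = \Phi_{Y,\omega}(x) + O(1/y)$$
in each Taylor coefficient. Thus, after a linear change of the flat coordinates and a rescaling of the
volume form, the formal Frobenius manifold of $X_t$ converges to that of K\"ahler gravity on $Y$.
\end{theorem}

\begin{proof}
Put $\hat z_j(t) = D_y^{-1} z_j(t) D_y = y^j z_j(t)$. By Proposition \ref{prop:orbit},
\begin{equation} \label{eqn:hat}
\hat z_j(t) = \frac{(-\Lambda)^j}{j!} + O(1/y).
\end{equation}
In particular $z(t)$ is bounded. So by Proposition \ref{prop:universal}, each coefficient of
$$\Phi_{X_t}(x) - \Phi(x; 0, z(t))$$
is $O(|t|)$. Substituting $D_y x$ for $x$ and multiplying by $y^{-n}$ changes each coefficient by a
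fixed power of $y$, which leaves it $O(1/y)$.

We have $\tr \circ D_y = y^n \tr$. So Proposition \ref{prop:universal} and Lemma \ref{lm:trivial} give
$$y^{-n}\,\Phi(D_y x; 0, z(t)) = \Phi(x; 0, \hat z(t)).$$
The coefficients on the right are polynomials in $\hat z(t)$. By (\ref{eqn:hat}), they differ by $O(1/y)$
from those of $\Phi(H, e^{-u\Lambda})$. This is $\Phi_{Y,\omega}$ by Proposition \ref{prop:KG}.
\end{proof}

Since $\Lambda_{y\omega} = y^{-1}\Lambda_\omega$, Lemma \ref{lm:trivial} and Proposition \ref{prop:KG} also give
$y^{-n}\Phi_{Y,y\omega}(D_y x) = \Phi_{Y,\omega}(x)$. So Theorem \ref{thm:main} matches the complex
structure of $X_t$ with the K\"ahler class $(-\log|t|^2)\,\omega$ on the mirror.

\end{document}
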